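\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Oh}{\hat{\mathcal O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dh}{\widehat{\mathrm{Diff}}}
\newcommand{\UIc}{\mbox{$\mathrm{(UI_1)}$}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\begin{document}

\title[Intersection numbers of curves in any dimension]
{Intersection numbers of curves for actions by formal diffeomorphisms in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Rib\'on proved that a group $G$ of formal diffeomorphisms of $(\C^2,0)$ has uniformly bounded intersection multiplicities if and only if its elements are determined by their jets of a fixed order $k$. We extend this theorem to curves in every dimension. Suppose that the stabilizers of lines in the linear part of $G$ are virtually solvable, as they always are in the plane. Then the multiplicity $(\phi(\alpha),\beta)$, $\phi\in G$, takes finitely many values for all curves $\alpha,\beta$ if and only if $G$ is finitely determined along every surface. The solvability hypothesis cannot be dropped. We also show that Rib\'on's theorem holds on every irreducible surface singularity, and we make it quantitative in the plane: for irreducible curves there are at most $k+7$ values, plus a torsion term that does not depend on the curves.

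\section{Introduction}
Let $G$ be a subgroup of the group $\Dh(\C^n,0)$ of formal diffeomorphisms, for instance a group of germs of biholomorphisms. Two formal schemes $V$, $W$ give rise to the function $\phi\mapsto(\phi(V),W)$ on $G$, which records how closely the images of $V$ approach $W$. The group has the \emph{uniform intersection} property (UI) if all these functions have finite range. It is \emph{finitely determined} (FD) if, for some $k$, its elements are distinguished by their $k$-jets.

The subject goes back to Shub and Sullivan \cite{SS}, who bounded the indices of the iterates of a $C^1$ map at a fixed point that is isolated for all of them. For $n\ge2$ the known results are summarized by the inclusions
\[
\text{cyclic}\subset\text{finitely generated abelian}\subset\text{finite dimensional}\subset\mathrm{UI}\subset\mathrm{FD}.
\]
Cyclic groups were treated by Arnold \cite{Ar}, and finitely generated abelian groups by Seigal and Yakovenko \cite{SY}. Binyamini \cite{Bi} treated Lie groups with finitely many components, and Rib\'on \cite{R1} the groups whose Zariski closure has finite dimension. The closest work to ours is the following converse of the last inclusion.

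\begin{teo}[Rib\'on \cite{R3}]\label{teo:ribon}
For subgroups of $\Dh(\C^2,0)$, the properties (UI) and (FD) are equivalent.
\end{teo}

This equivalence fails for every $n\ge3$ \cite[Lemma 3.2]{R3}. As far as we know, finite dimension has remained the only general sufficient condition in higher dimension, even for pairs of curves. Theorem \ref{teo:ribon} also gives no estimate for the number of values. We address both points.

We work on an irreducible formal variety $M$, possibly singular. All subvarieties, in particular curves and surfaces, are formal and irreducible. We say that $G$ satisfies \UIc\ if the uniform intersection property holds for schemes of dimension at most one. On a surface this is the same as (UI). We say that $G$ is \emph{finitely determined along} a subvariety $V$, invariant or not, if there is $k$ such that every element of $G$ that agrees with the identity on $V$ up to order $k$ is the identity on $V$.

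\begin{main}
Let $\dim M\ge2$ and let $G$ be a subgroup of $\Dh(M)$. Consider the following properties.
\begin{enumerate}
\item $G$ is finitely determined along every curve.
\item $G$ satisfies \UIc.
\item $G$ is finitely determined along every surface.
\item For every subvariety $V$ with $\dim V\ge2$, the stabilizer of $V$ in $G$ induces a finitely determined group on $V$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. The four properties are equivalent if $\dim M=2$, or if the stabilizer of every line in the group $j^1G$ of linear parts is virtually solvable.
\end{main}

For $M=(\C^2,0)$, the equivalence of (2) and (3) is Theorem \ref{teo:ribon}. In any dimension the hypothesis holds whenever $j^1G$ is virtually solvable, so it holds for all groups tangent to the identity. On surfaces we obtain the full property (UI), whatever the singularity.

\begin{cor}\label{cor:surf}
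A group of automorphisms of an irreducible formal surface satisfies (UI) if and only if it satisfies (FD).
\end{cor}

Both restrictions in the Main Theorem are needed for every $n\ge3$. Without the solvability hypothesis, (3) does not imply (2) (Lemma \ref{lem:free}). Even for abelian groups, (1) does not control the intersections of a curve with a hypersurface (Lemma \ref{lem:hyp}). We do not characterize the full property (UI) in dimension at least $3$. For orbits of curves, however, there is a criterion that is valid for all groups.

\begin{teo}\label{teo:orbit}
Let $G$ be any subgroup of $\Dh(M)$ and let $\gamma$ be a curve. The $G$-orbit of $\gamma$ is discrete if and only if there is $k$ such that every element of $G$ that agrees with the identity on $\gamma$ up to order $k$ preserves $\gamma$.
\end{teo}

In the plane we bound the number of values independently of the curves. Let $\Omega(\tau)$ denote the number of prime factors of $\tau$, counted with multiplicity.

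\begin{teo}\label{teo:count}
Let $G$ be a subgroup of $\Dh(\C^2,0)$ whose elements are determined by their $k$-jets. Let $\tau\ge1$ be an integer such that $\zeta^\tau=1$ whenever $\zeta$ is a root of unity of the form $\lambda^a\mu^b$, with $a,b\in\Z$ and $\lambda,\mu$ the eigenvalues of an element of $j^1G$. Then, for all curves $\alpha$ and $\beta$,
\[
\#\{(\phi(\alpha),\beta):\phi\in G\}\le k+7+3\,\Omega(\tau).
\]
\end{teo}

Such an integer $\tau$ exists if $G$ is finitely generated, and $\tau=1$ works if $G$ is tangent to the identity. The dependence on $k$ is optimal up to an additive constant, and the torsion term cannot be removed (Remark \ref{rem:sharp}).

The substantial implication in the Main Theorem is $(4)\Rightarrow(2)$. The proof of Theorem \ref{teo:ribon} in \cite{R3} rests on blow-ups and on the structure of nilpotent Lie algebras of plane vector fields. We use neither. Given a curve $\gamma$ with non-discrete orbit, we pass to a subgroup and a subvariety in which the orbit is Zariski dense. The elements that fix $\gamma$ to higher and higher order have a limit in the sense of algebraic groups. In the abelian case, finite determination makes this limit contain a nonzero vector field tangent to the whole orbit. An indicial equation shows that no such vector field exists. A second use of the same fact reduces the solvable case to the abelian one.

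We borrow several ideas. The reduction to orbits of curves and the pencil argument of Section \ref{sec:fd} come from \cite{R3}. So does the observation that a normal subgroup preserving a curve preserves each curve of its orbit. Zariski closures of jet groups are used as in \cite{MR,R1}, and Noetherianity arguments entered the subject in \cite{SY}. Determining a formal solution of a differential equation by a finite jet is classical, cf.\ \cite{DL}. Proposition \ref{pro:nil} is a quantitative form of \cite[Proposition 5.1]{R3}.

\section{Notations}
\subsection{Formal varieties and curves}
A formal variety $M$ is given by a domain $R=\Oh_M$ that is a quotient of some ring $\Oh_n=\C[[z_1,\dots,z_n]]$. Its maximal ideal is $\m$. A subvariety $V$ is given by a prime ideal $I(V)$, and $\Oh_V=R/I(V)$. The intersection multiplicity of two ideals is $(I,J)=\dim_\C R/(I+J)$, as in \cite{R3}.

\begin{defi}
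Let $\gamma$ be a curve, and write $\p_\gamma=I(\gamma)$. The normalization of $\Oh_\gamma$ is $\C[[t]]$. We denote by $v_\gamma(f)$ the order in $t$ of the restriction of $f\in R$. Thus $v_\gamma(f)=\dim_\C\Oh_\gamma/(f)$. We write $\gamma\sim_m\gamma'$ if $\p_\gamma+\m^m=\p_{\gamma'}+\m^m$.
\end{defi}

\subsection{Diffeomorphisms and vector fields}
We denote by $\Dh(M)$ the group of automorphisms of the $\C$-algebra $R$. A diffeomorphism $\phi$ acts by $f\mapsto f\circ\phi^{-1}$, so that $I(\phi(V))=\phi(I(V))$. This group is the projective limit of the linear algebraic groups $D_l=\mathrm{Aut}(R/\m^{l+1})$, $l\geq 1$. We identify $D_1$ with a group of linear maps of the Zariski tangent space. The kernel of $D_l\to D_1$ is unipotent.

A vector field is a $\C$-derivation $X$ of $R$ with $X(\m)\subset\m$. It is \emph{tangent} to $\gamma$ if $X(\p_\gamma)\subset\p_\gamma$.

\begin{defi}
We write ``$\phi\equiv_k\Id$ on $V$'' if $\phi(f)-f\in I(V)+\m^{k+1}$ for all $f\in R$. We write ``$\phi=\Id$ on $V$'' if $\phi(f)-f\in I(V)$ for all $f\in R$. A group $G$ is \emph{$k$-determined along $V$} if the first property implies the second for all $\phi\in G$. For $V=M$ this means that $G$ embeds in $D_k$.
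\end{defi}

\begin{rem}\label{rem:solv}
If $G$ is finitely determined and $j^1G$ is virtually solvable, then $G$ is virtually solvable. Indeed the kernel of $G\to j^1G$ embeds in a unipotent group.
\end{rem}

\begin{defi}
Let $G_\gamma$ be the stabilizer of a curve $\gamma$, and let
\[
G_{\gamma,m}=\{\phi\in G:\phi(\gamma)\sim_m\gamma\}
\]
be the stabilizer of the ideal $\p_\gamma+\m^m$. The orbit $G\gamma$ is \emph{discrete} if $G_{\gamma,m}=G_\gamma$ for some $m$.
\end{defi}

\begin{rem}\label{rem:flat}
Suppose that $\phi\in G$ satisfies $\phi\equiv_k\Id$ on a subvariety containing $\gamma$. Then $\phi$ maps the ideal $\p_\gamma+\m^{k+1}$ into itself. This ideal has finite codimension, so $\phi\in G_{\gamma,k+1}$.
\end{rem}

\begin{rem}\label{rem:easy}
If $\phi\in G_{\gamma,m}\setminus G_\gamma$, then $m\le(\phi(\gamma),\gamma)<\infty$. Hence \UIc\ implies that all orbits of curves are discrete.
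\end{rem}

\section{Finite determination along subvarieties}\label{sec:fd}
This section contains the implications $(2)\Rightarrow(3)\Rightarrow(4)$ and the two examples that limit the Main Theorem.

Let $\dim V=d\ge2$, and let $f,g$ be part of a system of parameters of $\Oh_V$. For $c\in\C$ choose a component $W_c$ of the hypersurface $f=cg$ of $V$. It has dimension $d-1$. The $W_c$ are pairwise distinct, since $f=g=0$ has codimension two. Hence a function that vanishes on infinitely many of them vanishes on $V$. We call $(W_c)$ a \emph{pencil} for $(f,g)$.

\begin{lem}\label{lem:up}
If $G$ is finitely determined along every surface, then it is finitely determined along every subvariety of dimension at least $2$.
\end{lem}
\begin{proof}
We use induction on $\dim V\ge3$. Take a pencil $(W_c)$ in $V$. Since $\C$ is uncountable, there is $k$ such that $G$ is $k$-determined along infinitely many $W_c$. If $\phi\equiv_k\Id$ on $V$, each function $\phi(f)-f$ vanishes on these $W_c$, and hence on $V$.
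\end{proof}

\begin{lem}\label{lem:nec}
If $G$ satisfies \UIc, then it is finitely determined along every surface $S$.
\end{lem}
\begin{proof}
Fix $f\in\m\setminus I(S)$. Choose $g$ such that $f,g$ is a system of parameters on $S$, and let $(\gamma_c)$ be a pencil for $(f,g)$. By Remark \ref{rem:easy} and uncountability, there is $k$ such that $G_{\gamma_c,k+1}=G_{\gamma_c}$ for infinitely many $c$.

Let $\phi\equiv_k\Id$ on $S$. By Remark \ref{rem:flat}, $\phi$ preserves these curves, so $\phi(f)-c\,\phi(g)$ vanishes on each such $\gamma_c$. Therefore $\phi(f)g=f\phi(g)$ on $S$. After increasing $k$, the same argument for $(f^2,g)$ gives $\phi(f)^2g=f^2\phi(g)$ on $S$. We may also assume $f\notin I(S)+\m^{k+1}$, so that $\phi(f)\neq0$ on $S$. The two identities then yield $\phi(f)=f$ on $S$.

To conclude, apply this to a finite set of generators of $\m$ chosen outside $I(S)$.
\end{proof}

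\begin{lem}\label{lem:free}
For every $n\ge3$ there is a group of germs of biholomorphisms of $(\C^n,0)$ that is $1$-determined along every surface and does not satisfy \UIc.
\end{lem}
\begin{proof}
By a theorem of Borel \cite{Bo2}, every nontrivial element $w$ of a free group of rank $r$ defines a dominant map $\mathrm{SL}_{n-1}^r\to\mathrm{SL}_{n-1}$. So $\det(w-\Id)$ is a nonzero regular function defined over $\mathbb Q$. Choose $A_1,A_2,\ldots\in\mathrm{SL}_{n-1}(\C)$ such that every finite tuple of them is generic over $\mathbb Q$. Then no nontrivial word in the $A_j$ has the eigenvalue $1$.

Fix $e\in\C^{n-1}\setminus\{0\}$ and let $G$ be generated by
\[
\phi_j(x,y)=(x,\;A_jy+x^{j+1}e),\qquad (x,y)\in\C\times\C^{n-1},\quad j\geq 1.
\]
The linear part of a nontrivial element of $G$ has a one-dimensional fixed space. It cannot be the identity on the Zariski tangent space of a surface, so $G$ is $1$-determined along every surface. However, $(\phi_j(\gamma),\gamma)=j+1$ for $\gamma=\{y=0\}$.
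\end{proof}

\begin{lem}\label{lem:hyp}
For every $n\ge3$ there is an abelian group of germs of biholomorphisms of $(\C^n,0)$ that is finitely determined along every curve and does not satisfy (UI).
\end{lem}
\begin{proof}
We modify the example of \cite[Lemma 3.2]{R3}. Let $d_1,d_2,\dots$ be linearly independent over $\mathbb Q$, and let $G$ be generated by
\[
\phi_j(z)=(z_1+d_jz_3,\;z_2+z_3^{\,j},\;z_3,\dots,z_n),\qquad j\ge1.
\]
If $z_3$ vanishes on a curve $\gamma$, every element is the identity on $\gamma$. Otherwise $z_3\notin\p_\gamma+\m^{k+1}$ for some $k$. A nontrivial element adds a nonzero multiple of $z_3$ to $z_1$, so $G$ is $k$-determined along $\gamma$. Finally, the image of the $z_3$-axis under $\phi_j$ meets $\{z_2=0\}$ with multiplicity $j$.
\end{proof}

The group of Lemma \ref{lem:hyp} is infinite dimensional by \cite[Theorem 1.5]{R1}. It satisfies \UIc\ by the Main Theorem.

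\section{Orbits of curves}
We express \UIc\ in terms of orbits, and then reduce non-discrete orbits to Zariski dense ones.

\subsection{Contact between curves}
\begin{lem}\label{lem:contact}
Let $\gamma,\gamma'$ be curves and let $m\ge1$.
\begin{enumerate}
\item[(i)] If $\gamma\sim_m\gamma'$, then $\min(v_\gamma(f),m)=\min(v_{\gamma'}(f),m)$ for all $f\in R$. In particular $G_{\gamma,m}$ preserves the ideals $\{v_\gamma\ge j\}$ for $j\le m$.
\item[(ii)] There is $N$ such that $\{v_\gamma\ge N\}\subset\p_\gamma+\m^m$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d$ be the codimension of $\p_\gamma+(f)+\m^m$. Clearly $d\le v_\gamma(f)$. If $d<m$, two consecutive ideals $\p_\gamma+(f)+\m^j$ with $0\le j\le m$ coincide. Nakayama's lemma then gives $\m^m\subset\p_\gamma+(f)$, so $d=v_\gamma(f)$. Hence $\min(v_\gamma(f),m)=\min(d,m)$, which proves (i).

For (ii), the conductor of $\Oh_\gamma$ in $\C[[t]]$ is nonzero. So every nonzero ideal of $\Oh_\gamma$ contains $t^N\C[[t]]$ for some $N$.
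\end{proof}

\begin{pro}\label{pro:disc}
A group $G$ satisfies \UIc\ if and only if all its orbits of curves are discrete.
\end{pro}
\begin{proof}
One implication is Remark \ref{rem:easy}. Suppose that the orbits are discrete. Let $\alpha,\beta$ be curves, and choose $m$ with $G_{\alpha,m}=G_\alpha$. Choose $N$ as in Lemma \ref{lem:contact}(ii), valid for both curves. It is then valid for every $\phi(\alpha)$.

Assume $(\phi(\alpha),\beta)\ge N$. Every function vanishing on one of the curves $\phi(\alpha)$, $\beta$ has order at least $N$ on the other. Hence $\phi(\alpha)\sim_m\beta$. If $\psi$ is another such element, then $\psi^{-1}\phi\in G_{\alpha,m}$, so $\psi(\alpha)=\phi(\alpha)$. Thus $(\phi(\alpha),\beta)$ takes at most one value $\ge N$.

Now let $I,J$ define schemes of dimension at most one, with minimal primes $\p_1,\dots,\p_a$ and $\mathfrak q_1,\dots,\mathfrak q_b$. Let $C$ bound the finite values of all the $(\phi(\p_i),\mathfrak q_j)$. If $(\phi(I),J)<\infty$, then $\m^C\subset\phi(\p_i)+\mathfrak q_j$ for all $i,j$. Multiplying these inclusions gives $\m^{abC}\subset\phi(\sqrt I)+\sqrt J$. So $\phi(I)+J$ contains a power of $\m$ that does not depend on $\phi$.
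\end{proof}

\subsection{Reduction to minimal pairs}
\begin{rem}\label{rem:sub}
By Krull's intersection theorem, two distinct curves are not $\sim_m$-equivalent for large $m$. Hence $G\gamma$ is discrete if and only if $G_{\gamma,m}\gamma$ is finite for some $m$. Consequently, if $G\gamma$ is not discrete, neither is the orbit of $\gamma$ under $G_{\gamma,m}$ or under a finite index subgroup of $G$.
\end{rem}

\begin{defi}
Let $\gamma$ be a curve in a variety $V$ and let $H\subset\Dh(V)$. The pair $(H,\gamma)$ is \emph{minimal} if $H\gamma$ is not discrete and every subgroup $L\subset H$ for which $L\gamma$ is not discrete satisfies $\bigcap_{\phi\in L}\phi(\p_\gamma)=0$ in $\Oh_V$.
\end{defi}

In this case $(L,\gamma)$ is again minimal for every such $L$.

\begin{pro}\label{pro:min}
Suppose that $G\gamma$ is not discrete. There are a subgroup $H\subset G$ and an $H$-invariant subvariety $V\supset\gamma$ with $\dim V\ge2$ such that $(H|_V,\gamma)$ is minimal.
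\end{pro}
\begin{proof}
Among the subgroups $H$ for which $H\gamma$ is not discrete, choose one with $I_H=\bigcap_{\phi\in H}\phi(\p_\gamma)$ maximal. Then $I_L=I_H$ for every $L\subset H$ with non-discrete orbit.

A finite index subgroup $L$ of $H$ fixes all the minimal primes of $I_H$. One of these, say $P$, is contained in $\p_\gamma$. By Remark \ref{rem:sub} we get $I_H=I_L\supset P\supset I_H$. Thus $I_H$ is prime and defines a subvariety $V$. It contains infinitely many curves, so $\dim V\ge2$. For curves in $V$ the relation $\sim_m$ is the same in $V$ as in $M$, so the pair is minimal.
\end{proof}

\section{Formal vector fields}
\subsection{Isolated invariant curves}
The next statement holds in every dimension and on singular varieties.

\begin{pro}\label{pro:isol}
Let $X$ be a vector field tangent to a curve $\gamma$, with $X(R)\not\subset\p_\gamma$. There is $m$ such that $\gamma$ is the only curve $\gamma'\sim_m\gamma$ to which $X$ is tangent.
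\end{pro}
\begin{proof}
Write $v=v_\gamma$. Choose $x\in\m$ with $w=X(x)\notin\p_\gamma$. Then $x\notin\p_\gamma$, and we put $e=v(x)$. The derivation $\Theta=(x/w)X$ of $R[1/w]$ satisfies $\Theta(x)=x$.

Fix $p\in\p_\gamma$. The chain of ideals $(p,\Theta p,\dots,\Theta^jp)$ of $R[1/w]$ stabilizes. Clearing denominators, we get a relation
\begin{equation}\label{equ:ode}
\sum_{j=0}^s d_j\,\Theta^jp=0,
\end{equation}
where $d_j\in R$ and $d_s$ is a power of $w$. Let $\nu=\min_jv(d_j)<\infty$, and let $d$ be a coefficient with $v(d)=\nu$. There are $\kappa_j\in\C$, one of them equal to $1$, such that $v(d_j-\kappa_jd)>\nu$. Put $Q(T)=\sum_j\kappa_jT^j\neq0$. Choose $m>\max(\nu,e,v(w))$ such that $m/e$ exceeds all real roots of $Q$.

Let $\gamma'\sim_m\gamma$ be a curve to which $X$ is tangent, and write $v'=v_{\gamma'}$. Lemma \ref{lem:contact}(i) gives
\[
v'(x)=e,\quad v'(w)<\infty,\quad v'(d)=\nu,\quad v'(d_j-\kappa_jd)>\nu,\quad v'(p)\ge m.
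\]
Choose a parameter $t$ on $\gamma'$ with $x=t^e$. The derivation of $\C((t))$ induced by $\Theta$ equals $x\,d/dx$ on $\C[[x]]$, by continuity. Since $\C((t))$ is algebraic over $\C((x))$, it equals $e^{-1}t\,d/dt$.

Suppose that $N=v'(p)$ is finite. Restrict \eqref{equ:ode} to $\gamma'$. The coefficient of $t^{N+\nu}$ is the product of $Q(N/e)$ and the leading coefficients of $p$ and $d$. It is nonzero because $N\ge m$, which is absurd. Hence $p\in\p_{\gamma'}$.

Take $m$ large enough for a finite set of generators of $\p_\gamma$. Then $\p_\gamma\subset\p_{\gamma'}$, that is, $\gamma'=\gamma$.
\end{proof}

\begin{cor}\label{cor:novf}
If $(H,\gamma)$ is a minimal pair on $V$, no nonzero vector field on $V$ is tangent to all the curves of $H\gamma$.
\end{cor}
\begin{proof}
Let $X$ be such a vector field, and let $X(f)\ne0$. By minimality, $X(f)\notin\psi(\p_\gamma)$ for some $\psi\in H$. The vector field $\psi^{-1}X\psi$ is also tangent to all the curves of $H\gamma$, and it satisfies the hypothesis of Proposition \ref{pro:isol}. So $H\gamma$ is discrete, a contradiction.
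\end{proof}

\subsection{Nilpotent Lie algebras in the plane}
This subsection is used only for Theorem \ref{teo:count}. Let $\hat K_2$ be the field of fractions of $\Oh_2$. The multiplicity $m_0(X)$ of a vector field on $(\C^2,0)$ is the least order of its coefficients.

\begin{rem}\label{rem:first}
Let $X\ne0$ and $\mathcal M=\{r\in\hat K_2:X(r)=0\}$. One of the following holds:
\begin{enumerate}
\item[(A)] every nonzero $r\in\mathcal M$ satisfies $r\in\Oh_2$ or $1/r\in\Oh_2$;
\item[(B)] $\mathcal M=\C(P/Q)$ for some coprime $P,Q\in\m$.
\end{enumerate}
For convergent $X$ this is due to Mattei--Moussu \cite{MM} and Cerveau--Mattei \cite{CM}. For the formal case see \cite[Proposition 5.1]{R2} and \cite[Remark 5.1]{R3}.
\end{rem}

\begin{pro}\label{pro:nil}
Let $\mathfrak u$ be a nilpotent Lie algebra of vector fields on $(\C^2,0)$, with a central element $X\neq0$ such that $m_0(X)\le k$. Let $X_1,\dots,X_N\in\mathfrak u$ be linearly independent, with $m_0(X_i)\le k$. Suppose that none of them is the product of another one by a unit. Then $N\le k+2$.
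\end{pro}
\begin{proof}
Put $\mathfrak a=\mathfrak u\cap\hat K_2X$. Since $X$ is central, $\mathfrak a$ is an ideal of the form $WX$, where $W\subset\mathcal M$ is a complex vector space containing $1$.

Suppose first that $\mathfrak u=\mathfrak a$. All the ratios $X_i/X_j$ belong to $\mathcal M$. In case (A) the multiplicities $m_0(X_i)$ are pairwise distinct, so $N\le k$. In case (B) we can write
\[
B_1(P,Q)\,X_i=B_i(P,Q)\,X_1\qquad(1\le i\le N),
\]
where the $B_i$ are binary forms of the same degree $d$ with no common factor. They are linearly independent, so $N\le d+1$. The ideal generated by the $B_i(P,Q)$ contains powers of $P$ and of $Q$, which are coprime. Hence $B_1(P,Q)$ divides both coefficients of $X_1$. We get $d\le k$ and $N\le k+1$.

Suppose now that $\mathfrak u\ne\mathfrak a$. Choose $Y\in\mathfrak u\setminus\mathfrak a$ that is central modulo $\mathfrak a$. Any $Z\in\mathfrak u$ has the form $gX+sY$ with $g,s\in\hat K_2$. The conditions $[X,Z]=0$ and $[Y,Z]\in\mathfrak a$ give $X(s)=Y(s)=0$, so $s\in\C$. Hence $\mathfrak u=\C Y\oplus WX$.

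The derivation $Y$ preserves $\mathcal M$, and its kernel there is $\C$. So the kernel of $Y^j$ on $\mathcal M$ has dimension at most $j$. Since $Y$ acts nilpotently on $W$, the space $W$ has finite dimension $d+1$ and equals the kernel of $Y^{d+1}$ on $\mathcal M$.

If $d\ge1$, there is $h\in W$ with $Y(h)=1$, and then $h^d\in W$. Write $h=h_1/h_2$ with $h_1,h_2\in\Oh_2$ coprime. We have $h_2\in\m$, because $Y(\Oh_2)\subset\m$. As $h^dX\in\mathfrak u$, the series $h_2^d$ divides both coefficients of $X$. Thus $d\le k$, and $N\le\dim\mathfrak u=d+2\le k+2$.
\end{proof}

\section{Algebraic properties of the stabilizers}
We use standard facts on linear algebraic groups, for which we refer to \cite{Bo1}.

\subsection{The limit of the groups $A_{\gamma,m}$}
\begin{lem}\label{lem:limit}
Let $A$ be a subgroup of $\Dh(M)$ and let $\gamma$ be a curve.
\begin{enumerate}
\item[(i)] There is a group $Z\subset\Dh(M)$ preserving $\gamma$ such that $j^1A_{\gamma,m}\subset j^1Z$ for large $m$.
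\item[(ii)] Suppose that, for some $k$, the image of $A_{\gamma,m}$ in $D_k$ is infinite for all $m$. Then there is a vector field $X\ne0$ tangent to $\gamma$ and to every $A$-invariant curve. It commutes with every diffeomorphism that centralizes $A$.
\end{enumerate}
\end{lem}
\begin{proof}
For fixed $l$, the Zariski closures of the images of the $A_{\gamma,m}$ in $D_l$ decrease with $m$. For large $m$ they are therefore equal to a fixed algebraic group $Z_l$. Morphisms of algebraic groups have closed image, so $Z_{l+1}\to Z_l$ is surjective. The induced map of Lie algebras $\mathfrak z_{l+1}\to\mathfrak z_l$ is surjective as well.

Thus $Z=\varprojlim Z_l$ is a subgroup of $\Dh(M)$ that maps onto each $Z_l$. Likewise $\mathfrak z=\varprojlim\mathfrak z_l$ is a Lie algebra of vector fields that maps onto each $\mathfrak z_l$.

Let $\p$ be the ideal of $\gamma$ or of an $A$-invariant curve. Then $Z_l$ and $\mathfrak z_l$ preserve $(\p+\m^{l+1})/\m^{l+1}$. Since $\p=\bigcap_l(\p+\m^{l+1})$, both $Z$ and $\mathfrak z$ preserve $\p$. This proves (i).

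In (ii) the group $Z_k$ is infinite, so $\mathfrak z_k\ne0$ and we can choose $X\in\mathfrak z\setminus\{0\}$. A diffeomorphism that centralizes $A$ centralizes every $Z_l$, and hence commutes with $X$.
\end{proof}

\begin{cor}\label{cor:normal}
Let $(H,\gamma)$ be a minimal pair, and let $A$ be a normal subgroup of $H$ that preserves $\gamma$. Then $A$ is finite and embeds in $D_1$.
\end{cor}
\begin{proof}
By normality, $A$ preserves every curve of $H\gamma$. Moreover $A_{\gamma,m}=A$ for all $m$. By Lemma \ref{lem:limit}(ii) and Corollary \ref{cor:novf}, the image of $A$ in each $D_k$ is finite. A nontrivial element with trivial linear part has a nontrivial unipotent image in some $D_k$, and that image has infinite order. So $A$ contains no such element.
\end{proof}

\subsection{Solvability}
\begin{lem}\label{lem:S}
Suppose that $\dim M=2$, or that the stabilizer of every line in $j^1G$ is virtually solvable. Then for every curve $\gamma$ the group $j^1G_{\gamma,m}$ is virtually solvable for large $m$.
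\end{lem}
\begin{proof}
Let $e$ be the minimum of $v_\gamma$ on $\m$. The ideal $\{v_\gamma>e\}$ defines a hyperplane of $\m/\m^2$, that is, a line in the tangent space. By Lemma \ref{lem:contact}(i), $G_{\gamma,e+1}$ preserves this line. This settles the second case.

Let $\dim M=2$. By Lemma \ref{lem:limit}(i), it suffices to prove that $j^1Z$ is virtually solvable for every group $Z$ preserving $\gamma$. The normalization $\tilde R$ is finite over $R$. After passing to a finite index subgroup, $Z$ preserves a prime $\mathfrak q$ of $\tilde R$ lying over $\p_\gamma$. The localization $\tilde R_{\mathfrak q}$ is a discrete valuation ring. Let $\mathfrak n$ be its maximal ideal. Its residue field is of the form $\C((s))$, and $Z$ acts on it preserving the order in $s$.

Put $R_i=R\cap\mathfrak n^i$. Choose a basis of the line $\mathfrak n^i/\mathfrak n^{i+1}$ over $\C((s))$. It identifies $R_i/R_{i+1}$ with a finitely generated $R$-submodule of $\C((s))$, on which the order in $s$ is bounded below. Each element of $Z$ acts semilinearly on this line, so it shifts orders by a constant. It maps the submodule onto itself, so the shift is zero if the submodule is nonzero.

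The order filtration therefore gives a decreasing chain of $Z$-invariant ideals $R_{i,j}$. This chain starts at $R_i$, has intersection $R_{i+1}$, and has successive quotients of dimension at most one.

We now use Chevalley's lemma \cite{Ch}: a decreasing sequence of ideals of a complete local ring, with intersection $I$, is eventually contained in $I+\m^2$. It gives $R_i\subset\m^2$ for large $i$, and $R_{i,j}\subset R_{i+1}+\m^2$ for large $j$. So the images of the $R_{i,j}$ form a complete $Z$-invariant flag in $R/\m^2$, and $j^1Z$ is solvable.
\end{proof}

\section{Proof of the Main Theorem}
The remaining implications rest on the following incompatibility.

\begin{pro}\label{pro:key}
If $(H,\gamma)$ is a minimal pair, then $H$ cannot be both finitely determined and virtually solvable.
\end{pro}
\begin{proof}
Suppose that $H$ is virtually solvable and embeds in $D_k$. By Remark \ref{rem:sub} we may pass to a finite index subgroup whose Zariski closure in $D_k$ is connected and solvable. By the Lie--Kolchin theorem, its derived group is unipotent and hence torsion-free. This property is inherited by subgroups. Among the subgroups for which the orbit of $\gamma$ is not discrete, choose one of least derived length, and call it $H$ again.

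Suppose that $H$ is abelian. Every $H_{\gamma,m}$ is infinite by Remark \ref{rem:sub}, and so is its image in $D_k$. Lemma \ref{lem:limit}(ii) provides a vector field $X\ne0$ that is tangent to $\gamma$ and commutes with $H$. Then $X$ is tangent to every curve of $H\gamma$, which contradicts Corollary \ref{cor:novf}.

Suppose that $H$ is not abelian. Its derived group $H'$ has smaller derived length, so $H'\gamma$ is discrete. Thus $A=H'\cap H_{\gamma,m}$ preserves $\gamma$ for some $m$. The group $A$ is normal in $H_{\gamma,m}$, and $(H_{\gamma,m},\gamma)$ is minimal. By Corollary \ref{cor:normal}, $A$ is finite. It is also torsion-free, so it is trivial. Hence $H_{\gamma,m}$ is abelian and has a non-discrete orbit. This contradicts the choice of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:orbit}]
The condition is necessary by Remark \ref{rem:flat}. Suppose that it holds for some $k$ and that $G\gamma$ is not discrete. Let $(H,\gamma)$, with $H\subset\Dh(V)$, be a minimal pair given by Proposition \ref{pro:min}. Replace $H$ by $H_{\gamma,m}$, where $m>k$ is so large that $\{v_\gamma\ge m\}\subset\p_\gamma+\m^{k+1}$.

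Now $H$ acts on $\Oh_V/(\p_\gamma+\m^{k+1})$. By Lemma \ref{lem:contact}(i), the ideals $\{v_\gamma\ge j\}$ with $j\le m$ give a complete invariant flag. If $K$ is the kernel of this action, $H/K$ is therefore solvable.

By hypothesis $K$ preserves $\gamma$. By Corollary \ref{cor:normal}, it is finite and embeds in $D_1$. The kernel of $H\to D_k$ is contained in $K$, so it is trivial and $H$ is finitely determined. The centralizer of $K$ in $H$ has finite index. It meets $K$ in an abelian group, so it is solvable. This contradicts Proposition \ref{pro:key}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The implication $(1)\Rightarrow(2)$ follows from Theorem \ref{teo:orbit} and Proposition \ref{pro:disc}. Lemmas \ref{lem:nec} and \ref{lem:up} give $(2)\Rightarrow(3)\Rightarrow(4)$. From now on we assume one of the two additional hypotheses, so that Lemma \ref{lem:S} applies.

Let us prove $(4)\Rightarrow(2)$. If (2) fails, Propositions \ref{pro:disc} and \ref{pro:min} provide a minimal pair $(H|_V,\gamma)$ with $H\subset G$ and $\dim V\ge2$. Replacing $H$ by some $H_{\gamma,m}$, we may assume that $j^1H$ is virtually solvable. The same is then true of its quotient $j^1(H|_V)$. By (4), $H|_V$ is finitely determined, so it is virtually solvable by Remark \ref{rem:solv}. This contradicts Proposition \ref{pro:key}.

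It remains to prove $(2)\Rightarrow(1)$. Let $\gamma$ be a curve. Property (4) for $V=M$ shows that $G$ is finitely determined. Thus $G_\gamma$ is virtually solvable, by Lemma \ref{lem:S} and Remark \ref{rem:solv}. It induces a virtually solvable group $\Gamma$ of automorphisms of the normalization $\C[[t]]$.

We recall why $\Gamma$ is finitely determined. Say that $t\mapsto t+at^{i+1}+\cdots$ has level $i\ge1$ if $a\ne0$. Nontrivial powers of such an element have the same level. The commutator of two elements of levels $i\ne j$ has level $i+j$. So if a group has elements of arbitrarily large level, so do its finite index subgroups and its derived group. Such a group is not virtually solvable.

Write $t=f/g$ with $f,g\in\Oh_\gamma$. Let $\phi\equiv_k\Id$ on $\gamma$, with $k$ large. Since $G\gamma$ is discrete, $\phi\in G_\gamma$. Moreover $\phi(t)-t$ has order at least $k+1-2v_\gamma(g)$. As $\Gamma$ is finitely determined, $\phi=\Id$ on $\gamma$.
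\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surf}]
On a surface, (3) is property (FD). The only ideal defining a scheme of dimension $2$ is the zero ideal, and $(\phi(I),J)$ is constant if $I$ or $J$ is zero. So (2) is property (UI).
\end{proof}

\section{The number of intersection multiplicities in the plane}
Let $G$, $k$, $\tau$, $\alpha$, $\beta$ be as in Theorem \ref{teo:count}. Let $p_0=0,p_1,p_2,\dots$ be the infinitely near points of $\alpha$. The point $p_{m+1}$ lies on the exceptional line $E_{m+1}$ of the blow-up of $p_m$. Let $G_m$ be the subgroup of $G$ that fixes $p_0,\dots,p_m$. We call $m\ge0$ a \emph{jump} if $G_{m+1}\ne G_m$.

\begin{lem}\label{lem:jumps}
The number of values of $(\phi(\alpha),\beta)$ exceeds the number of jumps by at most one.
\end{lem}
\begin{proof}
Let $s(\phi)\le\infty$ be the index of the last infinitely near point common to $\phi(\alpha)$ and $\beta$. Noether's formula \cite{Ca} gives
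\[
(\phi(\alpha),\beta)=\sum_{i\le s(\phi)}e_i(\alpha)e_i(\beta),
\]
where $e_i$ is the multiplicity of the $i$th strict transform. This depends only on $s(\phi)$. If $s(\phi)=m<s(\psi)$, then $\psi^{-1}\phi\in G_m\setminus G_{m+1}$. So all values of $s$, except possibly one, are jumps.
\end{proof}

The linear parts of $G_1$ preserve a line, so their eigenvalues are characters $\lambda,\mu$ of $G_1$. Put $U=\ker\lambda\cap\ker\mu$.

For $m\ge1$ the group $G_m$ preserves $E_m$, so its eigenvalues at $p_m$ form a pair of characters. A pair $(\sigma,\rho)$ at one point becomes
\begin{equation}\label{equ:eig}
(\sigma,\rho/\sigma)\quad\text{or}\quad(\rho,\sigma/\rho)
\end{equation}
at the next. Hence the two characters at $p_m$ are monomials in $\lambda,\mu$, and conversely.

The group $G_m$ acts on $E_{m+1}$ and fixes the point given by the direction of $E_m$. On the complement of this point it acts by affine maps. Their multiplier $\chi_m$ is the ratio of the two characters at $p_m$, in a suitable order. If $m$ is a jump, $p_{m+1}$ belongs to this affine line. We divide the jumps $m\ge1$ into three types:
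\begin{enumerate}
\item[(I)] $U\cap G_m\not\subset G_{m+1}$;
\item[(II)] $U\cap G_m\subset G_{m+1}$ and $\chi_m\ne1$;
\item[(III)] $U\cap G_m\subset G_{m+1}$ and $\chi_m=1$.
\end{enumerate}
In types (II) and (III), the group $U\cap G_m$ acts by translations and fixes $p_{m+1}$. So it acts trivially, and $G_m$ acts on $E_{m+1}$ through an abelian group.

\begin{lem}\label{lem:I}
There are at most $k+2$ jumps of type (I).
\end{lem}
\begin{proof}
We may assume that $U$ is nontrivial. It embeds in $D_k$ as a group of unipotent matrices, so it is nilpotent. Every $\phi\in U$ is the exponential of a unique vector field $\log\phi$ with nilpotent linear part. If $\phi\ne\Id$, then $m_0(\log\phi)\le k$.

Let $\mathfrak u$ be the Lie algebra generated by these logarithms. The Zariski closure of the image of $U$ in $D_l$ is unipotent, of nilpotency class at most that of $U$. Its Lie algebra contains the image of $\mathfrak u$. As this holds for every $l$, the algebra $\mathfrak u$ is nilpotent. The logarithm $X$ of a nontrivial central element of $U$ is central in $\mathfrak u$.

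Let $\mathfrak X_m$ be the $\Oh_2$-module of vector fields whose successive lifts vanish at $p_0,\dots,p_m$. Lifting commutes with the exponential, and a unipotent matrix has the same invariant lines as its logarithm. Hence an element $\phi\in U$ belongs to $G_m$ if and only if $\log\phi\in\mathfrak X_m$.

Jumps $m_1<\dots<m_N$ of type (I) thus provide logarithms $X_i\in\mathfrak X_{m_i}\setminus\mathfrak X_{m_i+1}$. They are linearly independent, and none is the product of another by a unit. Proposition \ref{pro:nil} gives $N\le k+2$.
\end{proof}

\begin{lem}\label{lem:II}
There are at most $2+3\,\Omega(\tau)$ jumps of type (II).
\end{lem}
\begin{proof}
Consider the increasing sequence of lattices
\[
L_m=\{(a,b)\in\Z^2:\lambda^a\mu^b=1\text{ on }G_m\}.
\]
Let $m$ be a jump of type (II). An abelian group of affine maps with a nontrivial multiplier has a common fixed point in the affine line. This point is not $p_{m+1}$, so $G_{m+1}=\ker\chi_m$. Therefore $L_{m+1}\ne L_m$.

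Let $\bar L_m=\Z^2\cap\mathbb QL_m$. By the choice of $\tau$ we have $\tau\bar L_m\subset L_m$. So the index of $L_m$ in $\bar L_m$ divides $\tau^r$, where $r$ is the rank of $L_m$. While the rank stays equal to $r$, the lattice $\bar L_m$ is constant, and $L_m$ can increase at most $r\,\Omega(\tau)$ times. The rank increases at most twice.
\end{proof}

\begin{lem}\label{lem:III}
There is at most one jump of type (III).
\end{lem}
\begin{proof}
Let $m<m'$ be two such jumps, and restrict all characters to $G_{m'}$. The pair at $p_m$ has the form $(\nu,\nu)$, so the pair at $p_{m+1}$ is $(\nu,1)$. By \eqref{equ:eig} and induction, the pair at $p_{m'}$ is $(\nu^a,\nu^b)$ with $ab\le0$ and $(a,b)\ne(0,0)$. In particular $a\ne b$.

Since $\chi_{m'}=1$, we get $\nu^{a-b}=1$. The characters $\lambda,\mu$ are powers of $\nu$, so every element of $G_{m'}$ has a nontrivial power in $U$. That power acts trivially on $E_{m'+1}$. But some element of $G_{m'}$ acts as a nontrivial translation, which has infinite order. This is a contradiction.
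\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:count}]
Allowing for a jump at $m=0$, Lemmas \ref{lem:I}, \ref{lem:II} and \ref{lem:III} give at most
\[
1+(k+2)+(2+3\,\Omega(\tau))+1=k+6+3\,\Omega(\tau)
\]
jumps. Lemma \ref{lem:jumps} completes the proof.
\end{proof}

\begin{rem}
If $G$ is finitely generated, the entries of $j^1G$ lie in a finitely generated field $F$. Every monomial in the eigenvalues of an element has degree at most $2$ over $F$. Only finitely many roots of unity have this property, because $F\cap\overline{\mathbb Q}$ is a number field. So $\tau$ exists.
\end{rem}

\begin{rem}\label{rem:sharp}
The maps $(x,y+P(x))$, with $P(0)=0$ and $\deg P\le k$, form a $k$-determined group with $\tau=1$. For $\alpha=\beta=\{y=0\}$ the values are $1,\dots,k,\infty$. So the bound is optimal in $k$ up to an additive constant.

The maps $(\zeta x,y)$ with $\zeta^{2^r}=1$ form a $1$-determined group with $\tau=2^r$. Let $\alpha=\beta$ be the curve $y=\sum_{i=1}^r x^{2^r-2^{r-i}}$. Then each of the $r=\Omega(\tau)$ exponents occurs as an intersection multiplicity. So no bound in terms of $k$ alone is possible.
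\end{rem}

\begin{thebibliography}{99}
\bibitem{Ar} V. I. Arnold, \emph{Bounds for Milnor numbers of intersections in holomorphic dynamical systems}, in Topological methods in modern mathematics (Stony Brook, 1991), Publish or Perish, 1993, 379--390.
\bibitem{Bi} G. Binyamini, \emph{Finiteness properties of formal Lie group actions}, Transform. Groups 20 (2015); arXiv:1405.5567.
\bibitem{Bo1} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{Bo2} A. Borel, \emph{On free subgroups of semi-simple groups}, Enseign. Math. 29 (1983), 151--164.
\bibitem{Ca} E. Casas-Alvero, \emph{Singularities of plane curves}, Cambridge University Press, 2000.
\bibitem{CM} D. Cerveau and J.-F. Mattei, \emph{Formes int\'egrables holomorphes singuli\`eres}, Ast\'erisque 97 (1982).
\bibitem{Ch} C. Chevalley, \emph{On the theory of local rings}, Ann. of Math. 44 (1943), 690--708.
\bibitem{DL} J. Denef and L. Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. 267 (1984), 213--238.
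\bibitem{MR} M. Martelo and J. Rib\'on, \emph{Derived length of solvable groups of local diffeomorphisms}, Math. Ann. 358 (2014), 701--728.
\bibitem{MM} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 469--523.
\bibitem{R1} J. Rib\'on, \emph{Finite dimensional groups of local diffeomorphisms}, Israel J. Math. 227 (2018); arXiv:1606.02943.
\bibitem{R2} J. Rib\'on, \emph{The solvable length of groups of local diffeomorphisms}, J. Reine Angew. Math. 752 (2019).
\bibitem{R3} J. Rib\'on, \emph{Boundness of intersection numbers for actions by two-dimensional biholomorphisms}, arXiv:1806.04730.
\bibitem{SY} A. L. Seigal and S. Yakovenko, \emph{Local dynamics of intersections: V. I. Arnold's theorem revisited}, Israel J. Math. 201 (2014); arXiv:1303.0472.
\bibitem{SS} M. Shub and D. Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology 13 (1974), 189--191.
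\end{thebibliography}

\end{document}
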